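\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}
\title{Power sums of dimensions in Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, Young's lattice, cores, quotients, hooks, symmetric groups, P-recursive sequences, longest increasing subsequences}
\subjclass[2020]{05A15, 05E05, 05E10, 20C30}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{abstract}
  For an integer $k$, we prove that the sum of the $k$th powers of the dimensions of the irreducible representations of the symmetric group $S_n$ is a P-recursive function of $n$ only when $k$ is $1$ or $2$.
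  The same method shows that the expected length of the longest increasing subsequence of a random permutation is not P-recursive.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Let $\Lambda$ be Young's lattice, and let $f_\lambda$ be the number of standard tableaux of shape $\lambda\in\Lambda$.
For an integer $k$, put
\begin{displaymath}
  a_k(n)=\sum_{\lambda\vdash n} f_\lambda^k .
\end{displaymath}
A sequence $a$ of rational numbers is \emph{P-recursive} if there are polynomials $P_0,\dotsc,P_d$ with integer coefficients, with $P_d\neq 0$, such that
\begin{equation}
  \label{eq:rec}
  P_0(n)a(n)+P_1(n)a(n+1)+\dotsb+P_d(n)a(n+d)=0 \quad\text{for all } n\geq 0.
\end{equation}
The sequence $a_1$ counts involutions and $a_2(n)=n!$, so both are P-recursive.
The partition function $a_0$ is not.
What happens for the other exponents, beginning with
\begin{displaymath}
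  a_3 = (1,\ 1,\ 2,\ 10,\ 64,\ 596,\ 8056,\ \dotsc)?
\end{displaymath}
We believe that this question goes back to Stanley's 1980 paper \cite{stanley80}, and we know of no other exponent for which it has been decided.

If the number of rows of $\lambda$ is bounded, then the sum is P-recursive for every positive $k$, by the work of Zeilberger \cite{zeilberger} (see also Gessel \cite{gessel}).
Without such a bound, the usual obstructions do not readily apply.
For $k\geq 1$ we have $a_k(n)=n!^{k/2}e^{O(\sqrt n)}$, and $a_1$ shows that a P-recursive sequence can grow in this way.
Garrabrant and Pak \cite{gp} have proved that certain sequences are not P-recursive by reducing them modulo $2$.
But $a_k(n)$ is even for all $k\geq1$ and $n\geq 2$, by Macdonald's count of the partitions with $f_\lambda$ odd \cite{macdonald71}.

In this article, we prove that $a_k$ is P-recursive only for $k=1$ and $k=2$ (Theorems~\ref{theorem:even}, \ref{theorem:odd} and~\ref{theorem:negative}).
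For negative $k$, this is a statement about the number of coverings of a hyperbolic surface (Theorem~\ref{theorem:all}).
We also prove that the expectation in Ulam's problem on increasing subsequences is not P-recursive (Theorem~\ref{theorem:ulam}).

The idea is taken from Ayyer, Prasad and Spallone \cite{aps}.
They removed the hook corresponding to the leading binary digit of $n$, and found that the partitions with $f_\lambda$ odd form a tree whose initial segments recur at every scale.
We remove the hooks corresponding to the leading digit of $n$ in a large prime base $p$ (Lemma~\ref{lemma:main}).
Modulo $p$, suitable stretches of $a_k$ then become copies of its initial segment, with the terms $f_\lambda^k$ reweighted.
All these copies would have to satisfy the recurrence for $a_k$.
For odd $k\geq 3$, we show that too many of them are linearly independent (Section~\ref{sec:odd}).
For even $k$ the copies vanish, and the obstruction appears modulo $p^2$ (Section~\ref{sec:even}).

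\section{Preliminary Results}
\label{sec:preliminary}
We use two standard facts from \cite{stanley80}.
The termwise product of P-recursive sequences is P-recursive.
The generating function of a P-recursive sequence satisfies a linear differential equation with polynomial coefficients, and so has only finitely many singularities.
Congruences between rational numbers are taken in the local ring $\Z_{(p)}$.

By a \emph{solution} of \eqref{eq:rec} we mean any rational sequence which satisfies it.
The solutions form a finite-dimensional vector space.
\begin{lemma}
  \label{lemma:window}
  Let $a$ be an integer solution of \eqref{eq:rec}, and let $v$ be a rational sequence.
  Suppose that, for each $K$ and all sufficiently large primes $p$, there are finitely many integers $c_t$ and nonnegative multiples $n_t$ of $p$ such that
  \begin{displaymath}
    v(m)\equiv \sum_t c_t\, a(n_t+m) \pmod p \quad\text{for } 0\leq m\leq K.
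  \end{displaymath}
  Then $v$ is a solution of \eqref{eq:rec}.
\end{lemma}
\begin{proof}
  Since $P_i(n_t+m)\equiv P_i(m)$, the rational number $\sum_i P_i(m)v(m+i)$ is divisible by every large prime.
\end{proof}
\begin{lemma}
  \label{lemma:dilation}
  Let $a$ be a P-recursive integer sequence, and let $c$ be a rational sequence.
  Suppose that, for each $b\geq1$, we have $a(bp)\equiv p\,c(b)\pmod{p^2}$ for all sufficiently large primes $p$.
  Then $c$ is P-recursive.
\end{lemma}
\begin{proof}
  We may assume that $a$ satisfies \eqref{eq:rec} with $d\geq 1$.
  Put $D=\deg P_d$, $e=dD^2+2$ and $L=de$.
  For a prime $p$, let $\Delta(n)=\prod_{t=0}^{dp-1}P_d(n+t)$.
  Iterating \eqref{eq:rec} gives polynomials $A_{ij}\in\Z[n]$ such that
  \begin{displaymath}
    \Delta(n)\,a(n+jp)=\sum_{i=0}^{d-1}A_{ij}(n)\,a(n+i)\quad\text{for } 0\leq j\leq d.
  \end{displaymath}
  Modulo $p^e$, the polynomial $A_{ij}(px)$ has degree less than $e$.
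  We look for $Q_0,\dotsc,Q_d\in\Z[x]$ of degree at most $L$ such that
  \begin{displaymath}
    \sum_{j=0}^d Q_j(x)A_{ij}(px)\equiv 0 \pmod{p^e}\quad\text{for } 0\leq i<d.
  \end{displaymath}
  These are $d(L+e)=(d+1)L$ homogeneous linear conditions on $(d+1)(L+1)$ coefficients.
  So there is a solution whose coefficients are not all divisible by $p$.
  It satisfies
  \begin{displaymath}
    \Delta(bp)\sum_{j=0}^dQ_j(b)\,a((b+j)p)\equiv0\pmod{p^e}\quad\text{for all } b\geq 1.
  \end{displaymath}

  Fix $b\geq1$ and let $p$ be large.
  Each factor of $\Delta(bp)$ is nonzero and less than $p^{D+1}$ in absolute value, and at most $dD$ of the factors are divisible by $p$.
  So the $p$-adic valuation of $\Delta(bp)$ is at most $e-2$, and we get $\sum_jQ_j(b)c(b+j)\equiv0\pmod p$.

  Now consider the matrix with entries $b^lc(b+j)$, whose rows are indexed by $b\geq 1$, and whose columns are indexed by the pairs $(j,l)$ with $0\leq j\leq d$ and $0\leq l\leq L$.
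  We have shown that each maximal minor is divisible by all large primes.
  So the columns are linearly dependent over $\Q$, which is a recurrence for $c$.
\end{proof}

We refer to \cite[Section~2.7]{jk} for hooks, cores and the abacus.
The \emph{beads} of $\lambda$ are the elements of $M(\lambda)=\{\lambda_i-i: i\geq1\}$, and the other integers are its \emph{gaps}.
The hook-lengths of $\lambda$ are the positive differences $x-y$ with $x$ a bead and $y$ a gap.
Their product is denoted by $H_\lambda$, so $f_\lambda=|\lambda|!/H_\lambda$.
Adding a rim hook of length $q$ moves a bead $x$ to a gap $x+q$, and the new cells have contents $x+1,\dotsc,x+q$.
The \emph{sign} of a move is $-1$ raised to the number of beads strictly between its endpoints.

We will twice need the following description.
Suppose that $q=2h+1>2|\nu|$, and let $I=\{-h,\dotsc,h\}$.
Then all integers below $I$ are beads of $\nu$, all integers above $I$ are gaps, and $I$ contains $h$ beads.
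The $q$ ways of adding a rim hook of length $q$ to $\nu$ are
\begin{equation}
  \label{eq:moves}
  z\to z+q \ \text{ for a bead } z\in I,\qquad z-q\to z \ \text{ for a gap } z\in I.
\end{equation}

Define operators $E_{x,y}$ on functions $\phi:\Lambda\to\Q$ as follows.
For $x\neq y$, if $x$ is a bead and $y$ is a gap of $\nu$, and the move $x\to y$ has sign $\sigma$ and produces $\lambda$, then $(E_{x,y}\phi)(\nu)=\sigma\phi(\lambda)$.
Otherwise $(E_{x,y}\phi)(\nu)=0$.
The operator $E_{x,x}$ multiplies $\phi(\nu)$ by $1$ or $0$, according as $x$ is a bead or a gap of $\nu$.
These operators come from the action of matrix units on the infinite wedge space \cite[Lecture~4]{kr}, and satisfy
\begin{equation}
  \label{eq:gl}
  [E_{x,y},E_{z,u}]=\delta_{y,z}E_{x,u}-\delta_{u,x}E_{z,y}.
\end{equation}
For $q\neq0$, put
\begin{displaymath}
  R_q=\sum_{x\in \Z}E_{x,x+q},\qquad B_q=\sum_{x\in\Z}E_{x-q,x+q}E_{x,x}.
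\end{displaymath}
At any given partition, these sums are finite.
For $q>0$, let $U_q$ be the unsigned version of $R_q$, so that $(U_q\phi)(\nu)$ is the sum of $\phi(\lambda)$ over all $\lambda$ obtained by adding a rim hook of length $q$ to $\nu$.

Let $\pi_n$ be the $n$th power sum symmetric function, let $\pi_n^\perp=n\,\partial/\partial\pi_n$, and let $\ch\phi=\sum_\lambda\phi(\lambda)s_\lambda$.
The Murnaghan--Nakayama rule says that $\ch(R_q\phi)=\pi_q^\perp\ch\phi$ and $\ch(R_{-q}\phi)=\pi_q\ch\phi$ for $q>0$.
For the constant function $\one$, the identity of \cite[I.5, Example~4]{macdonald-book} reads
\begin{equation}
  \label{eq:Phi}
  \Phi:=\ch\one=\exp\Big(\sum_{n\text{ odd}}\frac{\pi_n}n+\sum_{n\geq1}\frac{\pi_n^2}{2n}\Big).
\end{equation}

When the exponent $k\geq1$ is understood, we write
\begin{displaymath}
  \av\phi n=\sum_{\lambda\vdash n}f_\lambda^k\,\phi(\lambda),\qquad \kappa=2^{k-1}.
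\end{displaymath}
The next lemma is a weighted analogue, for odd primes, of \cite[Lemma~1]{aps}.
The congruence for $f_\lambda$ in its proof is classical.
\begin{lemma}[\sc Main Lemma]
  \label{lemma:main}
  Let $q$ be a power of an odd prime $p$, let $0\leq m<q$, and let $\phi$ take values in $\Z_{(p)}$.
  The following hold modulo $p$.
  \begin{enumerate}
  \item If $k$ is even, then $\av\phi{q+m}\equiv\av{U_q\phi}m$.
  \item If $k$ is odd, then $\av\phi{q+m}\equiv\av{R_q\phi}m$.
  \item If $k$ is odd, then $\av\phi{2q+m}\equiv\av{T_q\phi}m$, where
    \begin{displaymath}
      T_q=\kappa R_q^2+(1-\kappa)(R_{2q}-2B_q).
    \end{displaymath}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $\pi_1^q\equiv\pi_q$, we have
  \begin{displaymath}
    \sum_{\lambda\vdash bq+m}f_\lambda s_\lambda=\pi_1^{bq+m}\equiv\sum_{\nu\vdash m}f_\nu\,\pi_q^b\,s_\nu.
  \end{displaymath}
  Each $\nu\vdash m$ is a $q$-core.
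  So $s_\lambda$ occurs in $\pi_q^bs_\nu$ for at most one $\nu$, namely the $q$-core of $\lambda$.
  If it occurs with coefficient $c_\lambda$, then $f_\lambda\equiv c_\lambda f_\nu$, and if it does not occur, then $f_\lambda\equiv0$.
  For $b=1$, the number $c_\lambda$ is the sign of the move from $\nu$ to $\lambda$.
  This gives (1) and (2).

  For $b=2$, the partition $\lambda$ is obtained from $\nu$ by two moves of length $q$.
  If they take place in different residue classes modulo $q$, then they commute by \eqref{eq:gl}.
  In this case $c_\lambda=\pm2$, so $c_\lambda^k=\kappa c_\lambda$.
  If they take place in the same class, then their order is forced, so $c_\lambda=\pm1$ and $c_\lambda^k=c_\lambda$.
  The net effect is then a move $x-q\to x+q$, and every such move arises in this way.
  If $x$ is a gap, one bead moves twice, and $c_\lambda$ is the sign of the long move.
  If $x$ is a bead, it moves first and is replaced by the bead from $x-q$, and $c_\lambda$ is the opposite sign.
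  So the terms of the second kind in $R_q^2$ add up to $\sum_xE_{x-q,x+q}(1-2E_{x,x})=R_{2q}-2B_q$, giving (3).
\end{proof}

\section{Even exponents}
\label{sec:even}
Define a power series $F$ and rational numbers $\ell_b$ by
\begin{displaymath}
  F(x)=\sum_{\lambda\in\Lambda}\frac{x^{|\lambda|}}{H_\lambda^k}=\sum_{n\geq0}\frac{a_k(n)}{n!^k}x^n,\qquad \log F(x)=\sum_{b\geq1}\ell_bx^b.
\end{displaymath}
\begin{prop}
  \label{prop:even}
  Let $k\geq2$ be even, let $b\geq 1$, and let $p>b$ be an odd prime.
  Then
  \begin{displaymath}
    a_k(bp)\equiv p\,(1-kb)\,b!^k\,\ell_b\pmod{p^2}.
  \end{displaymath}
\end{prop}
\begin{proof}
  Let $\lambda\vdash bp$.
  If the $p$-core of $\lambda$ is not empty, then $p$ divides $f_\lambda$, and so $p^2$ divides $f_\lambda^k$.
  The remaining $\lambda$ correspond to tuples $(\lambda^0,\dotsc,\lambda^{p-1})$ of total size $b$, by $M(\lambda)=\bigcup_i(pM(\lambda^i)+i)$.
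  The hook-lengths of $\lambda$ which are divisible by $p$ have product $p^b\prod_iH_{\lambda^i}$.

  For $i<j$, the hook-lengths coming from the residue classes $i$ and $j$ are
  \begin{align*}
    (j-i)+p(u-u') &\quad\text{with } u\in M(\lambda^j),\ u'\notin M(\lambda^i),\ u\geq u',\\
    -(j-i)+p(u-u') &\quad\text{with } u\in M(\lambda^i),\ u'\notin M(\lambda^j),\ u> u'.
  \end{align*}
  There are $|\lambda^i|+|\lambda^j|$ of them.
  Indeed, there are none when both partitions are empty, and moving a bead of either partition up by one place raises their number by one.
  Modulo $p^2$, their product is
  \begin{displaymath}
    \pm(j-i)^{|\lambda^i|+|\lambda^j|}\Big(1+p\,\frac{L(\lambda^j,\lambda^i)-L(\lambda^i,\lambda^j)}{j-i}\Big),
  \end{displaymath}
  where $L(\alpha,\beta)$ is the sum of $u-u'$ over all $u\in M(\alpha)$ and $u'\notin M(\beta)$ with $u>u'$.

  Since $\sum_{t=1}^{p-1}1/t\equiv0\pmod p$, we have $(bp)!/(p^bb!)\equiv(p-1)!^b\pmod{p^2}$.
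  Put $\beta_i=\binom{p-1}i^k$.
  The hook-length formula now gives, modulo $p^2$,
  \begin{displaymath}
    f_\lambda^k\equiv b!^k\prod_{i=0}^{p-1}\frac{\beta_i^{|\lambda^i|}}{H_{\lambda^i}^k}\cdot\Big(1-kp\sum_{i<j}\frac{L(\lambda^j,\lambda^i)-L(\lambda^i,\lambda^j)}{j-i}\Big).
  \end{displaymath}
  As $k$ is even, $\beta_i\equiv1\pmod p$.
  So, in the sum over all tuples, the term indexed by $i<j$ cancels modulo $p^2$ on interchanging $\lambda^i$ and $\lambda^j$.
  Thus $a_k(bp)$ is congruent to $b!^k$ times the coefficient of $x^b$ in
  \begin{displaymath}
    \prod_{i=0}^{p-1}F(\beta_ix)=\exp\Big(\sum_{m\geq1}\ell_mx^m\sum_{i=0}^{p-1}\beta_i^m\Big).
  \end{displaymath}
  Finally, $\beta_i\equiv1-kp\sum_{t=1}^i1/t\pmod{p^2}$, and
  \begin{displaymath}
    \sum_{i=0}^{p-1}\sum_{t=1}^i\frac1t=\sum_{t=1}^{p-1}\frac{p-t}t\equiv1\pmod p.
  \end{displaymath}
  So $\sum_i\beta_i^m\equiv p(1-km)\pmod{p^2}$.
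  Since $\ell_1,\dotsc,\ell_b\in\Z_{(p)}$ and $p>b$, only the linear term of the exponential contributes modulo $p^2$.
\end{proof}
For example, $a_4(5)=3060\equiv-15\pmod{25}$, as predicted by $\ell_1=1$.
\begin{theorem}
  \label{theorem:even}
  If $k\geq4$ is even, then $a_k$ is not P-recursive.
\end{theorem}
\begin{proof}
  Suppose that it is.
  By Proposition~\ref{prop:even} and Lemma~\ref{lemma:dilation}, the sequence $(1-kb)\,b!^k\ell_b$ is P-recursive.
  Hence so is $b\,\ell_b$, whose generating function is $xF'(x)/F(x)$.

  Now $0<a_k(n)\leq a_2(n)^{k/2}=n!^{k/2}$.
  So $F$ is an entire function of order at most $2/k<1$, and is not a polynomial.
  By Hadamard's factorization theorem, it has infinitely many zeros.
  Then $xF'(x)/F(x)$ has infinitely many poles, a contradiction.
\end{proof}

\section{Odd exponents}
\label{sec:odd}
Let $\gamma(\lambda)$ be the number of cells of $\lambda$ with even content minus the number with odd content.
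This is the BG-rank of Berkovich and Garvan \cite{bg}.
A move of even length does not change $\gamma$.
A move $x\to x+r$ of odd length $r>0$ changes it by $(-1)^{x+1}$.
For odd $r>0$, put
\begin{displaymath}
  N_r=R_r-1,\qquad J_r=\sum_{x\in\Z}(-1)^{x+1}E_{x,x+r}.
\end{displaymath}
\begin{lemma}
  \label{lemma:B}
  If $q$ is odd, $q>2|\nu|$, and $P$ is a polynomial, then
  \begin{displaymath}
    (B_qP(\gamma))(\nu)=(2\gamma(\nu)-1)\,P(\gamma(\nu)).
  \end{displaymath}
\end{lemma}
\begin{proof}
  The moves in $B_q$ have even length, so we may take $P=1$.
  We must add the signs of the moves $x-q\to x+q$, where $x\to x+q$ runs over the list \eqref{eq:moves}.
  (In each case $x-q$ is a bead.)

  If $z\in I$ is a bead, then the move $z-q\to z+q$ passes $q-z-1$ beads, and has sign $(-1)^z$.
  For $\nu=\emptyset$, these signs add up to $-1$ if $h$ is odd, and to $0$ if $h$ is even.
  Adding a cell of content $c$ moves a bead from $c-1$ to $c$, and so raises their sum by $2(-1)^c$.

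  If $z\in I$ is a gap with $t$ gaps below it, then the move $z-2q\to z$ passes $2q-1-t$ beads.
  As $t$ runs from $0$ to $h$, these signs add up to $0$ if $h$ is odd, and to $-1$ if $h$ is even.
  The total is $2\gamma(\nu)-1$.
\end{proof}
For example, \eqref{eq:Phi} and Lemma~\ref{lemma:B} show that, for $k=3$, we have $T_q\one\equiv12\gamma-2\pmod p$ on small partitions.
In agreement with this, $a_3(10)=1718480368\equiv-2\pmod5$.

Given $j\geq1$ and a prime $p$, put
\begin{displaymath}
  r_i=p^i,\qquad q_i=p^{j+i}\qquad\text{for } 1\leq i\leq j.
\end{displaymath}
We will evaluate $a_k$ at integers whose digits in base $p$ are $2$ in the places $q_i$, and $0$ or $1$ in the places $r_i$.
The following lemma, which is proved in Section~\ref{sec:proof}, shows that an alternating sum of these values involves only the part $B_q$ of $T_q$.
\begin{lemma}
  \label{lemma:cancel}
  Fix $j$ and $K$, and let $p$ be sufficiently large.
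  For each $i$, let $X_i$ be one of $R_{q_i}^2$, $R_{2q_i}$ and $B_{q_i}$, and suppose that $X_i\neq B_{q_i}$ for some $i$.
  Then
  \begin{displaymath}
    (N_{r_1}\dotsm N_{r_j}X_1\dotsm X_j\one)(\nu)\equiv0\pmod p\quad\text{whenever } |\nu|\leq K.
  \end{displaymath}
\end{lemma}

To compute the term which remains, we use the vertex operator of Lepowsky and Wilson \cite{lw},
\begin{displaymath}
  V(z)=\sum_{m\in\Z}V_mz^m=\exp\Big(2\sum_{n\text{ odd}}\frac{\pi_nz^n}n\Big)\exp\Big(-2\sum_{n\text{ odd}}\frac{\pi_n^\perp z^{-n}}n\Big).
\end{displaymath}
Its second factor is the substitution $\pi_n\mapsto\pi_n-2z^{-n}$ for odd $n$.
The boson--fermion correspondence (\cite[Proposition~5.2]{kr}, with $u=z$ and $v=-z$) gives, for odd $m>0$,
\begin{equation}
  \label{eq:V}
  V_ms_\nu=2\sum_\lambda\sigma\delta\,s_\lambda,\qquad V_{-m}s_\lambda=-2\sum_\nu\sigma\delta\,s_\nu .
\end{equation}
In both sums $\lambda/\nu$ is a rim hook of length $m$, $\sigma$ is its sign, and $\delta=\gamma(\lambda)-\gamma(\nu)$.
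In particular, $\ch(J_r\phi)=-\frac12V_{-r}\ch\phi$.

Let $\Gamma=\Q[\pi_1,\pi_3,\pi_5,\dotsc]$.
For $G\in\Gamma$, let $\widehat G$ be the result of replacing each variable $t$ of the symmetric function $G$ by $t/(1-t^2)$.
Define a function $\phi_G$ by $\ch\phi_G=\Phi\widehat G$, so that $\phi_1=\one$.
Define an operator on $\Gamma$ by
\begin{displaymath}
  \cJ=-\Res_{w=0}\frac{\sqrt{4+w^2}}{w^2}\,V(w)\,dw=-2V_1-\tfrac14V_{-1}+\tfrac1{64}V_{-3}-\dotsb.
\end{displaymath}
\begin{prop}
  \label{prop:vertex}
  Fix $G\in\Gamma$, let $p$ be a sufficiently large prime, and let $r$ be any power of $p$.
  Then, on partitions of size less than $r$,
  \begin{displaymath}
    R_r\phi_G\equiv\phi_G\quad\text{and}\quad J_r\phi_G\equiv\phi_{\cJ G}\pmod p.
  \end{displaymath}
\end{prop}
\begin{proof}
  Take $p>\deg G+2$ so large that $G\in\Z_{(p)}[\pi_1,\pi_3,\dotsc]$.
  For odd $m$, write $(t/(1-t^2))^m=\sum_nc_{mn}t^n$.
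  The $c_{mn}$ are integers which vanish for even $n$, and $\widehat\pi_m=\sum_nc_{mn}\pi_n$.
  So $\phi_G$ takes values in $\Z_{(p)}$, and $\pi_r^\perp\widehat G\equiv0\pmod p$.
  By \eqref{eq:Phi}, $\pi_r^\perp(\Phi\widehat G)\equiv(1+\pi_r)\Phi\widehat G$, which gives the first congruence.

  Put $w=z-z^{-1}$, and expand rational functions of $z$ at infinity.
  The substitution $\pi_n\mapsto\pi_n-2z^{-n}$ takes $\widehat\pi_m$ to $\widehat\pi_m-2w^{-m}$.
  By \eqref{eq:Phi}, it multiplies $\Phi$ by
  \begin{displaymath}
    \frac{1-z^{-1}}{1+z^{-1}}\cdot\frac{1+z^{-2}}{1-z^{-2}}\cdot\exp\Big(-2\sum_{n\text{ odd}}\frac{\pi_nz^{-n}}n\Big).
  \end{displaymath}
  Also, with $\xi=t/(1-t^2)$, we have
  \begin{displaymath}
    \frac{(1+tz)(1-t/z)}{(1-tz)(1+t/z)}=\frac{1+\xi w}{1-\xi w},
  \end{displaymath}
  so that $\sum_{n\text{ odd}}\pi_n(z^n-z^{-n})/n=\sum_{n\text{ odd}}\widehat\pi_nw^n/n$.
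  Together, these give
  \begin{displaymath}
    V(z)(\Phi\widehat G)=\frac{z^2+1}{(z+1)^2}\sum_m w^m\,\Phi\,\widehat{V_mG}.
  \end{displaymath}

  Let $|\nu|<r$, and put $h(w)=\sum_m\phi_{V_mG}(\nu)w^m$.
  This is a Laurent polynomial with exponents between $-\deg G$ and $|\nu|$.
  Its coefficients lie in $\Z_{(p)}$, because the first factor of $V(w)$ is the integral series $\prod_t(1+tw)/(1-tw)$.
  Extracting the coefficient of $z^{-r}s_\nu$, we see that $-2(J_r\phi_G)(\nu)$ is the sum of the finite residues of
  \begin{displaymath}
    z^{r-1}\frac{z^2+1}{(z+1)^2}\,h(w)\,dz=\frac{z^r\,h(w)\,dw}{2+z+z^{-1}}.
  \end{displaymath}
  There is no pole at $z=0$, since $|\nu|<r$.
  The poles at $z=\pm1$ have order at most $\deg G+2<r$, and $z^r\mp1\equiv(z\mp1)^r\pmod p$.
  So, modulo $p$, we may replace $z^r$ by $\pm1$ there.
  At $z=\pm1$, the function $w$ is a local coordinate, and $z+z^{-1}=\pm s$, where $s=\sqrt{4+w^2}$.
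  Hence
  \begin{displaymath}
    -2(J_r\phi_G)(\nu)\equiv\Res_{w=0}\Big(\frac1{2+s}-\frac1{2-s}\Big)h(w)\,dw=\Res_{w=0}\frac{2s}{w^2}\,h(w)\,dw.
  \end{displaymath}
  The right-hand side is $-2\phi_{\cJ G}(\nu)$.
\end{proof}

Let $\omega(\nu)$ be the number of cells of $\nu$ with odd content.
\begin{lemma}
  \label{lemma:span}
  The span of $1,\cJ1,\dotsc,\cJ^j1$ contains
  \begin{displaymath}
    G_j=\sum_{\nu\vdash j}(-1)^{\omega(\nu)}f_\nu s_\nu.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $g$ be the linear involution $s_\nu\mapsto(-1)^{\omega(\nu)}s_\nu$.
  In the notation of \eqref{eq:V}, $(-1)^{\omega(\lambda)-\omega(\nu)}=(-1)^{(m-1)/2}\delta$.
  So $gV_1g=2\pi_1$, and $gV_{-m}g=\pm2\pi_m^\perp$ for odd $m>0$.
  Thus $g\cJ g$ is the sum of $-4\pi_1$ and a linear combination of the $\pi_m^\perp$.
  It follows that $g\cJ^i1$ is a polynomial in $\pi_1$ of degree exactly $i$.
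  So the span contains $g(\pi_1^j)=G_j$.
\end{proof}
\begin{theorem}
  \label{theorem:odd}
  If $k\geq3$ is odd, then $a_k$ is not P-recursive.
\end{theorem}
\begin{proof}
  Suppose that $a_k$ is a solution of \eqref{eq:rec}.
  Fix $j\geq1$ and $K$, let $p$ be sufficiently large, and let $m\leq K$.
  For $S\subseteq\{1,\dotsc,j\}$, put $n_S=2(q_1+\dotsb+q_j)+\sum_{i\in S}r_i$.
  Removing the digits of $n_S$ one at a time, starting with the largest place, we get
  \begin{align*}
    \sum_S(-1)^{j-|S|}&a_k(n_S+m)\\
    &\equiv\av{N_{r_1}\dotsm N_{r_j}T_{q_1}\dotsm T_{q_j}\one}m &&\text{(by Lemma~\ref{lemma:main})}\\
    &\equiv(2\kappa-2)^j\av{N_{r_1}\dotsm N_{r_j}B_{q_1}\dotsm B_{q_j}\one}m &&\text{(by Lemma~\ref{lemma:cancel})}\\
    &=(2\kappa-2)^j\av{N_{r_1}\dotsm N_{r_j}(2\gamma-1)^j}m &&\text{(by Lemma~\ref{lemma:B})}.
  \end{align*}
  Here each of $N_r$ and $B_q$ is evaluated only at partitions of size less than $r/2$ and $q/2$ respectively.

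  For a polynomial $P$, put $P^\pm(x)=\frac12(P(x+1)\pm P(x-1))$.
  A move of odd length changes $\gamma$ by $\pm1$, so $R_r(P(\gamma)\phi)=P^+(\gamma)R_r\phi+P^-(\gamma)J_r\phi$.
  By Proposition~\ref{prop:vertex}, on partitions of size less than $r$,
  \begin{displaymath}
    N_r\big(P(\gamma)\phi_G\big)\equiv(P^+-P)(\gamma)\,\phi_G+P^-(\gamma)\,\phi_{\cJ G}\pmod p.
  \end{displaymath}
  The degree of $P^+-P$ is at most $\deg P-2$, and $P^-$ has the same leading term as $P'$.
  So when $j$ such operators are applied to $(2\gamma-1)^j\phi_1$, the result is $2^jj!\,\phi_{\cJ^j1}$.
  We have proved that
  \begin{displaymath}
    \sum_S(-1)^{j-|S|}a_k(n_S+m)\equiv(4\kappa-4)^j\,j!\,\av{\phi_{\cJ^j1}}m\pmod p.
  \end{displaymath}
  Since $\kappa\neq1$, Lemma~\ref{lemma:window} shows that $m\mapsto\av{\phi_{\cJ^j1}}m$ is a solution of \eqref{eq:rec}.
  This is also true for $j=0$.
  By Lemma~\ref{lemma:span}, $u_j(m)=\av{\phi_{G_j}}m$ is a solution for every $j$.

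  The part of $\Phi\widehat G_j$ of lowest degree is $G_j$.
  So $u_j(m)=0$ for $m<j$, and
  \begin{displaymath}
    u_j(j)=\sum_{\nu\vdash j}(-1)^{\omega(\nu)}f_\nu^{k+1}.
  \end{displaymath}
  Let $j$ be an odd prime, and apply Lemma~\ref{lemma:main}(1) with $q=j$, $m=0$, and the even exponent $k+1$.
  Only the hooks $(j-b,1^b)$ contribute, and
  \begin{displaymath}
    u_j(j)\equiv\sum_{b=0}^{j-1}(-1)^{(j-1)/2+b}=\pm1\pmod j.
  \end{displaymath}
  Thus $u_j(j)\neq0$.
  For $j\geq d$, equation \eqref{eq:rec} with $n=j-d$ now gives $P_d(j-d)=0$.
  This cannot hold for infinitely many primes $j$.
\end{proof}

\section{Negative exponents and surfaces}
\label{sec:negative}
When $k$ is negative, it is the cores which survive reduction modulo a prime, and the prime $2$ suffices.
\begin{theorem}
  \label{theorem:negative}
  If $k\leq0$, then $a_k$ is not P-recursive.
\end{theorem}
\begin{proof}
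  The case $k=0$ is well known: $\prod_i(1-x^i)^{-1}$ has infinitely many singularities.
  For $k<0$, it is enough to consider the integers $a(n)=n!^{-k}a_k(n)=\sum_{\lambda\vdash n}H_\lambda^{-k}$.
  The partitions with $H_\lambda$ odd are the staircases.
  So $a(n)$ is odd if and only if $n$ is a triangular number.

  Suppose that $a$ satisfies \eqref{eq:rec}, and fix $m,e\geq1$.
  Every residue class modulo $2^e$ contains arbitrarily large triangular numbers.
  So, for $0\leq i\leq d$, we can choose $n_i\equiv m\pmod{2^e}$ such that $n_i+i$ is the only triangular number among $n_i,\dotsc,n_i+d$.
  The matrix $(a(n_i+j))_{0\leq i,j\leq d}$ is the identity modulo $2$, and it annihilates the vector $(P_j(m))_j$ modulo $2^e$.
  Hence $2^e$ divides $P_d(m)$.
  As $m$ and $e$ are arbitrary, $P_d=0$, a contradiction.
\end{proof}
The irreducible representations of $S_n$ are real.
So, by the formulas of Frobenius, Schur and Mednykh (see \cite{my}), the fundamental group of a closed connected surface of Euler characteristic $\chi$ has $n!^{1-\chi}a_\chi(n)$ homomorphisms to $S_n$.
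Theorems~\ref{theorem:even}, \ref{theorem:odd} and~\ref{theorem:negative} therefore give the following.
\begin{theorem}[\sc Classification]
  \label{theorem:all}
  For an integer $k$, the sequence $a_k$ is P-recursive if and only if $k\in\{1,2\}$.
  In particular, the number of homomorphisms from the fundamental group of a closed connected surface to $S_n$ is P-recursive if and only if the surface is the sphere or the projective plane.
\end{theorem}

\section{Increasing subsequences}
\label{sec:ulam}
Let $\mathcal E(n)$ be the expected length of the longest increasing subsequence of a uniformly random permutation in $S_n$.
By Schensted's theorem, $n!\,\mathcal E(n)=\av{\lambda_1}n$, where now $k=2$ (see \cite{stanley-icm} for this and for the history of $\mathcal E$).
For each fixed $t$, the number of permutations with no increasing subsequence of length $t$ is P-recursive \cite{gessel}.
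\begin{theorem}
  \label{theorem:ulam}
  The sequence $\mathcal E$ is not P-recursive.
\end{theorem}
\begin{proof}
  For a polynomial $g$, let $C_g(\nu)$ be the sum of $g(c)$ over the contents $c$ of the cells of $\nu$.
  Put
  \begin{displaymath}
    g^*(x)=xg(x)-\sum_{j=1}^xg(j),\qquad \Delta g(x)=g(x+1)-g(x).
  \end{displaymath}
  Let $p$ be large in terms of $g$, and let $q>2|\nu|$ be a power of $p$.
  The sum of $g$ over $q$ consecutive integers is divisible by $p$.
  Since the list \eqref{eq:moves} has $q$ members, $(U_qC_g)(\nu)\equiv0\pmod p$.

  The moves in \eqref{eq:moves} produce a first row of length $z+q+1$ if $z$ is a bead, and $\max(\nu_1,z+1)$ if $z$ is a gap.
  The gaps $z$ with $z+1<\nu_1$ are given by $z+1=j-\nu_j'$ for $1\leq j\leq\nu_1$, where $\nu'$ is the conjugate of $\nu$.
  Subtracting $\sum_{z\in I}g(z+1)\equiv0$, we get
  \begin{displaymath}
    (U_q\,g(\lambda_1))(\nu)\equiv\sum_{j=1}^{\nu_1}\big(g(\nu_1)-g(j-\nu_j')\big)=g^*(\nu_1)+C_{\Delta g}(\nu)\pmod p.
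  \end{displaymath}
  Let $g_0(x)=x$ and $g_j=g_{j-1}^*$.
  Then $g_j$ has degree $j+1$, and $g_j(0)=0$.
  By Lemma~\ref{lemma:main}(1), for fixed $j\geq1$ and $m$, and all large $p$,
  \begin{displaymath}
    \av{\lambda_1}{p^j+\dotsb+p+m}\equiv\av{g_j(\lambda_1)+C_{\Delta g_{j-1}}}m\pmod p.
  \end{displaymath}

  Suppose that $\av{\lambda_1}n$ is a solution of \eqref{eq:rec}.
  By Lemma~\ref{lemma:window}, so is the right-hand side above, for each $j$.
  For every polynomial $g$, the average $\av{C_g}m/m!$ is a polynomial in $m$ \cite[Theorem~2.1]{stanley-contents}.
  So to each $g$ with $g(0)=0$ we can attach a polynomial $Q_g$, depending linearly on $g$, such that $\av{g(\lambda_1)}m-m!\,Q_g(m)$ is a solution.
  The space of solutions is finite-dimensional.
  Hence $\av{g(\lambda_1)}m/m!=Q_g(m)$ for some nonzero odd polynomial $g$.

  But, for each $e\geq1$, the moment $\av{\lambda_1^e}m/m!$ has order of magnitude $m^{e/2}$.
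  The lower bound follows from $\mathcal E(m)\geq\sqrt m$ \cite[Section~3]{stanley-icm}.
  The upper bound holds because $\lambda_1\geq t$ with probability at most $\binom mt/t!\leq(9m/t^2)^t$.
  So $|Q_g(m)|$ has order of magnitude $m^{(\deg g)/2}$, which is impossible since $\deg g$ is odd.
\end{proof}

\section{Proof of Lemma~\ref{lemma:cancel}}
\label{sec:proof}
The proof pairs off certain signed counts of lattice points, which we compare using Brion's theorem \cite{brion}.
This says that, for a polytope $\mathcal P\subset\mathbb R^n$ with integer vertices,
\begin{equation}
  \label{eq:brion}
  \sum_{x\in\mathcal P\cap\Z^n}z^x=\sum_vz^v\sigma_v(z),
\end{equation}
where $v$ runs over the vertices, and $\sigma_v$ is the rational generating function of the integer points in the tangent cone at $v$, translated to the origin.

Let $\mathcal G$ be a finite directed multigraph on $\{0,1,\dotsc,n\}$.
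Given an integer $\beta_e$ for each edge $e$, let $\mathcal P(\beta)\subseteq\mathbb R^n$ be defined by the inequalities $x_a-x_{a'}\leq\beta_e$ for each edge $e$ from $a'$ to $a$, where $x_0=0$.
A \emph{cycle} is a cycle of the underlying undirected multigraph; it may be a loop, and it visits no vertex twice.
Its \emph{cycle sum} is $\sum_e\pm\beta_e$, the signs recording whether $e$ is traversed forwards or backwards.
\begin{lemma}
  \label{lemma:polytope}
  Let $p$ be a prime which is sufficiently large in terms of $\mathcal G$.
  Suppose that $\beta\equiv\beta'\pmod{2p}$, and that each cycle sum has the same sign (positive, negative or zero) at $\beta$ and $\beta'$.
  Let $\chi:\Z^n\to\Z$ depend only on the parities of the coordinates, and be nonzero at only finitely many points of $\mathcal P(\beta)$ and of $\mathcal P(\beta')$.
  Then the sums of $\chi$ over the integer points of $\mathcal P(\beta)$ and $\mathcal P(\beta')$ are congruent modulo $p$.
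\end{lemma}
\begin{proof}
  The set $\mathcal P(\beta)$ is empty if and only if some directed cycle has negative sum.
  So we may assume that both polyhedra are nonempty.
  Both have recession cone $\mathcal P(0)$.
  If this cone is not zero, then it contains a nonzero vector of $2\Z^n$, and the finiteness assumption forces both sums to vanish.
  So we may assume that both are polytopes.

  For a spanning tree of $\mathcal G$, there is a unique point at which the inequalities of its edges are equalities.
  The coordinates of this point are integer linear forms in $\beta$, and the slack of any other inequality there is a cycle sum.
  Every vertex is such a point.
  So the same trees give the vertices of $\mathcal P(\beta)$ and of $\mathcal P(\beta')$.
  Corresponding vertices are congruent modulo $2p$, and have the same function $\sigma_v$, drawn from a finite list which depends only on $\mathcal G$.

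  In \eqref{eq:brion}, put $z_a=\epsilon_ae^{t_a\tau}$, where $\epsilon\in\{\pm1\}^n$ and $t$ is a fixed generic integer vector, and take the constant term in $\tau$.
  This expresses $\sum_x\epsilon^x$ as a sum of terms $\epsilon^v\rho(v)$, where $\rho$ belongs to a finite list of polynomials with rational coefficients.
  If $p$ divides none of their denominators, then the sums $\sum_x\epsilon^x$ for $\beta$ and $\beta'$ are congruent modulo $p$.
  Finally, $\chi$ is a $\Z[\frac12]$-linear combination of the functions $x\mapsto\epsilon^x$.
\end{proof}
\begin{proof}[Proof of Lemma~\ref{lemma:cancel}]
  The factor $N_{r_i}$ is evaluated only at partitions of size less than $r_i$, where $R_{-r_i}\phi$ vanishes for every $\phi$.
  So we may replace each $N_r$ by $\tilde N_r=R_r-R_{-r}-1$.
  By \eqref{eq:Phi}, $\tilde N_r\one=0$.
  The operators $\tilde N_{r_i}$ commute with all the $R_{q_l}$ and $R_{2q_l}$.
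  By \eqref{eq:gl},
  \begin{displaymath}
    [\tilde N_r,E_{x,y}]=-\sum_{\epsilon=\pm1}\epsilon\,(E_{x+\epsilon r,y}+E_{x,y+\epsilon r}).
  \end{displaymath}
  The expression $B_q=\sum_xE_{x-q,x+q}E_{x,x}$ has four indices.
  Call the first two \emph{outer}, and the last two \emph{inner}.
  Moving all the $\tilde N_{r_i}$ to the right, we find that the number in the lemma is
  \begin{displaymath}
    (-1)^j\sum_\theta\sum_{\epsilon\in\{\pm1\}^j}\epsilon_1\dotsm\epsilon_j\,Z(\theta,\epsilon).
  \end{displaymath}
  Here $\theta$ assigns to each $i\in\{1,\dotsc,j\}$ one of the indices of one of the factors $X_l=B_{q_l}$.
  The number $Z(\theta,\epsilon)$ is the value of $X_1\dotsm X_j\one$ at $\nu$, after $\epsilon_ir_i$ has been added to the index $\theta(i)$ for every $i$.

  Fix $\theta$, and choose $i$ as follows.
  If $\theta$ takes an outer value, choose $i$ with $\theta(i)$ outer.
  Otherwise, since fewer than $j$ of the factors are of the form $B_{q_l}$, there are $i<i'$ such that $\theta(i)$ and $\theta(i')$ are inner indices of the same factor; choose this $i$.
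  It suffices to show that changing the sign of $\epsilon_i$ does not change $Z(\theta,\epsilon)$ modulo $p$.

  Write out each $R_q$ and $B_q$ as a sum.
  Then
  \begin{displaymath}
    Z(\theta,\epsilon)=\sum_{x\in\Z^n}(E_{u_1,u_2}E_{u_3,u_4}\dotsm E_{u_{2L-1},u_{2L}}\one)(\nu),
  \end{displaymath}
  where $n\leq2j$, and only finitely many terms are nonzero.
  Each index is the sum of one variable $x_a$, to which we say it is \emph{attached}, and an \emph{offset}, which is an integer combination of the $r$'s and $q$'s.
  Regard the integers from $-K$ to $K$ as further indices, attached to $x_0=0$.
  All integers below $-K$ are beads of $\nu$, and all integers above $K$ are gaps.
  So whether the successive moves are possible, and their signs, depend only on the relative order of the indices (ties included) and on their parities.
  The parities of the offsets do not depend on $\epsilon$.

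  Fix a relative order.
  The vectors $x$ which produce it are the integer points of a polyhedron $\mathcal P(\beta)$, whose edges compare pairs of indices.
  Each $\beta_e$ is a difference of two offsets, decreased by $1$ if the comparison is strict.
  The number of graphs which occur is bounded in terms of $j$ and $K$.
  Changing the sign of $\epsilon_i$ changes $\beta$ by a multiple of $2r_i$.
  By Lemma~\ref{lemma:polytope}, it remains to check that the sign of no cycle sum is changed.

  Up to a bounded constant, a cycle sum is a sum over the vertices of the cycle, in which each vertex contributes the difference of the offsets of two indices attached to it.
  So it is a polynomial in $p$ with bounded coefficients.
  For large $p$, its sign is that of its leading coefficient.
  Suppose that $r_i$ occurs in it, and let $B_{q_l}$ be the factor containing $\theta(i)$.
  At the vertex of this factor, the cycle must use $\theta(i)$ and a different index.
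  If one of these two is outer, then their difference involves $q_l$.
  If both are inner, then their difference involves $r_{i'}$.
  Neither $q_l$ nor $r_{i'}$ occurs in an offset at any other vertex, and both are higher powers of $p$ than $r_i$.
  So the leading coefficient does not depend on $\epsilon_i$, as required.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}
Each of the two exceptional exponents escapes the argument at a single point.
For $k=1$, the factor $\kappa-1$ in the proof of Theorem~\ref{theorem:odd} is zero.
For $k=2$, the function $F$ of Section~\ref{sec:even} is $e^x$, which has no zeros.

Our proofs rest on congruences, and so say nothing about irrational exponents.
They also use the linearity of \eqref{eq:rec} in an essential way.
It would be interesting to know whether, for $k\geq3$, the function $F$ satisfies any algebraic differential equation.

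\end{document}
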